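\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{pf}{\noindent{\bf Proof:}\quad}{\quad$\square$\medskip}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\la}{\triangleright}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\title{Noncommutative Sobolev embeddings, non-tracial states and the dimension of a quantum flag manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
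\maketitle

\begin{abstract}
We prove Sobolev embedding theorems for noncommutative algebras on which integration is given by a state that need not be a trace. Varopoulos's equivalence between heat kernel bounds and Hardy--Littlewood--Sobolev inequalities is extended to every von Neumann algebra with a faithful normal state. For the Sobolev spaces of modules with connection defined by Beggs and Brzezi\'nski we identify a dimension which governs the embeddings, up to and including the critical exponent. On every quantum flag manifold we prove the Sobolev and Rellich--Kondrachov theorems for $W^{m,p}$, for all $m$ and $1\le p<\infty$, with best possible exponents. This includes the isoperimetric case $p=1$. The dimension which appears is the classical one, although the spectral dimension is zero.
\end{abstract}

\section{Introduction}
On a compact manifold of dimension $d$, a function with $m$ derivatives in $L^p$ belongs to $L^r$ with $1/r=1/p-m/d$ if $mp<d$, and is continuous if $mp>d$. This is the Sobolev embedding theorem, and its case $m=p=1$ is a form of the isoperimetric inequality. This paper gives noncommutative versions, in which the integral is replaced by a state.

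Beggs and Brzezi\'nski \cite{BB} attach Sobolev spaces $W^{m,2}$ to a star algebra with a differential calculus, a state and a module with connection. They left the embedding theorems open, and raised the question of which notion of dimension should appear in them. Much is now known when the state is a trace. There are embedding theorems for noncommutative tori \cite{Ros,XXY,STTZ}, for quantised phase space \cite{Laf} and for certain quantum groups of Kac type \cite{You}. Varopoulos's theorem \cite{Var}, which makes a Sobolev inequality equivalent to a heat kernel bound, was carried over to traces in \cite{JM,Xio}, and the resulting dimension is compared with Connes's spectral dimension in \cite{Arh}. However the Haar state of a $q$-deformed group is not a trace. The usual route to the critical exponent goes through distribution functions and real interpolation, and real interpolation of $L^p$ spaces fails for general states \cite[Section 3]{PX}. We know of no earlier form of Varopoulos's theorem without a trace, and of no sharp embedding theorem for a quantum flag manifold.

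Our replacement for real interpolation uses the fact that the density $D$ of the state can be put on either side of an element. This gives a family of norms with two parameters,
\[
\|a\|_{x,y}\ =\ |D^xaD^y|_{1/(x+y)}\ ,\qquad 0\le x,y\le\tfrac12\ .
\]
Complete positivity spreads a single heat kernel bound over the whole family. Moving powers of $D$ between neighbouring factors of a product then shows that terms of different frequencies are almost orthogonal. The first main result, Theorem~\ref{varo}, is Varopoulos's theorem for an arbitrary faithful normal state. The estimates behind it are analogues of the embeddings of Jawerth and Franke \cite{Jaw,Fra}, and the summation is of Cotlar--Stein type (compare \cite{Car}).

The second main result, Theorem~\ref{embed}, concerns the spaces of \cite{BB}. Given a Laplacian, we define the dimension by the size, in the operator norm, of unit vectors of bounded frequency. The embeddings then hold with the classical exponents, for all orders and all modules. If the heat flow contracts the operator norm, the first order inequality for functions already implies all the others.

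The third main result, Theorem~\ref{main}, is the embedding theorem for all quantum flag manifolds and all $1\le p<\infty$. For an irreducible flag manifold, such as the standard Podle\'s sphere or a quantum Grassmannian, the calculus is that of Heckenberger and Kolb \cite{HK}, and the dimension is the real dimension of the classical space. In general the calculus differentiates along the simple root directions, and the dimension is the Hausdorff dimension of the corresponding classical sub-Riemannian metric. In the irreducible case Matassa \cite{Mat} had found the classical dimension in a zeta function weighted by the modular operator. For $p>1$ we follow the classical plan of averaging along short paths \cite{VSC}. The steps of a path are states on the rank one subgroups, and the formula of Reshetikhin and Yakimov \cite{RY} for the Haar state measures the volume swept out. Summing differences of these rank one states is a device used for the Podle\'s sphere in \cite{AK}. The case $p=1$ needs a separate argument, which depends on $q\neq1$.

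Throughout, $C$ denotes a positive constant which may change from line to line, and $\asymp$ denotes inequality in both directions up to such a constant. By an embedding we mean the bounded map of completions given by an inequality of norms.

\section{Preliminaries}

\subsection{Norms defined by a state}\label{norms}
Let $M$ be a von Neumann algebra with a faithful normal state $\phi$. We use Haagerup's spaces $L^p(M)$, with \cite{PX} as a reference, and write their norms as $|\cdot|_p$. They obey H\"older's inequality and the usual duality with respect to a trace $\tr$ on $L^1(M)$, and $\phi=\tr(D\,\cdot)$ for a positive $D\in L^1(M)$. For $M=B(\cH)$ they are the Schatten classes, and $D$ is the density matrix. For $a\in M$, $0\le x,y\le\frac12$ and $1\le p\le\infty$ set
\[
\|a\|_{x,y}=|D^xaD^y|_{1/(x+y)}\ ,\qquad \|a\|_p=\|a\|_{\frac1{2p},\frac1{2p}}\ ,\qquad \|a\|_{[p]}=|D^{1/p}a|_p\ .
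\]
Thus $\|a\|_{0,0}$ is the operator norm $\|a\|$, and $\|a\|_{[2]}^2=\phi(aa^*)$. Also $\|b\|_1=\phi(b)$ for $b\ge0$. The norm $\|a\|_{x,y}$ decreases when $x$ or $y$ increases, and $\|a^*\|_{x,y}=\|a\|_{y,x}$.

For $x+y>0$ the space $D^xMD^y$ is dense in $L^{1/(x+y)}(M)$ \cite[Lemma 1.1]{JX}. So, with the pairing $(a,b)=\tr(D^{1/2}aD^{1/2}b)$,
\begin{equation}\label{dual}
\|a\|_{x,y}\ =\ \sup\big\{\,|(a,b)|\ :\ b\in M,\ \|b\|_{\frac12-y,\frac12-x}\le1\,\big\}\ .
\end{equation}
In particular every $\|\cdot\|_{x,y}$ is lower semicontinuous for $\|\cdot\|_1$. Similarly $\|\cdot\|_{[p]}$ and $\|\cdot\|_{[p']}$ are dual for the pairing $\phi(ab^*)$, where $p'$ is the conjugate exponent. By Kosaki's theorem \cite{Kos}, the completions of $M$ in the norms $\|\cdot\|_p$ form a complex interpolation scale, and so do those in the norms $\|\cdot\|_{[p]}$.

\begin{defin}
A Markov map is a normal completely positive map $S:M\to M$ with $S(1)\le1$ and $\phi\circ S\le\phi$. It is $\Theta$-smoothing if $S(b)\le\Theta\,\phi(b)1$ for all $b\ge0$.
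\end{defin}

A Markov map has an adjoint $S^\dagger$ for the pairing $(\,,)$, which is again a Markov map \cite{AC}. By (\ref{dual}) and interpolation it follows that $S$ contracts every $\|\cdot\|_p$. A product of Markov maps is $\Theta$-smoothing if one of its factors is.

\subsection{Sobolev spaces of modules with connection}\label{sob}
Let $A$ be a weak$^*$ dense unital star subalgebra of $M$, with a first order calculus $\extd:A\to\Omega^1$. An inner product on a left $A$-module $\cE$ is an $A$-valued form $\<e,\bar f\>$ which is left $A$-linear in $e$ and satisfies $\<e,\bar f\>^*=\<f,\bar e\>$. A \emph{frame} is a finite family $\eta_j\in\cE$ with $e=\sum e_j\eta_j$ for all $e$, where $e_j=\<e,\bar\eta_j\>$ are the \emph{coordinates} of $e$. Then $\<e,\bar e\>=\sum e_je_j^*$. All our modules are assumed to have frames, so they are finitely generated projective.

On $\Omega^1$ we fix an inner product with $\<\xi a,\bar\eta\>=\<\xi,\overline{\eta a^*}\>$, and a frame $\xi_i$. Then $\Omega^1\otimes_A\cE$ has the inner product $\<\xi\otimes e,\overline{\eta\otimes f}\>=\<\xi\<e,\bar f\>,\bar\eta\>$ and the frame $\xi_i\otimes\eta_j$. As in \cite{BB}, we also fix a right bimodule connection $\square$ on $\Omega^1$ with invertible generalised braiding, and write $\square^{\<n\>}$ for its extension to $\Omega^{\otimes n}$. A left connection $\nabla$ on $\cE$ is iterated by
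\begin{equation}\label{iterate}
\nabla^{(0)}=\id\ ,\quad\nabla^{(1)}=\nabla\ ,\quad
\nabla^{(n+1)}=(\square^{\<n\>}\otimes\id+\id\otimes\nabla)\,\nabla^{(n)}\ .
\end{equation}
The space $W^{m,2}(\cE,\phi,\nabla)$ of \cite{BB} is the completion of $\cE$ in the norm
\[
\|e\|_{(m)}^2\ =\ \sum_{n\le m}\phi\big(\<\nabla^{(n)}e,\overline{\nabla^{(n)}e}\>\big)\ .
\]

Define $\partial_ia=\<\extd a,\bar\xi_i\>$, and write $\partial_I$ for a product of $|I|$ of these maps. An \emph{operator of order $m$} is a map $a\mapsto\sum_{|I|\le m}(\partial_Ia)\,c_I$ with $c_I\in A$. Orders add under composition, because
$\partial_i(ab)=\sum_k\partial_k(a)\<\xi_kb,\bar\xi_i\>+a\,\partial_i(b)$.

\begin{propos}\label{coords}
We have $\|e\|_{(m)}\asymp N_m(e)$, where $N_m(e)=\sum_j\sum_{|I|\le m}\|\partial_Ie_j\|_{[2]}$.
\end{propos}
\begin{pf}
Right multiplication by an element of $A$ is bounded for $\|\cdot\|_{[2]}$, and hence for every $N_m$. A left module map acts on coordinates by right multiplication by a matrix, so it too is bounded for every $N_m$. If $\cF$ has a frame $\eta_j$ and a left connection $\nabla$, then
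\[
\nabla f-\sum_j\extd f_j\otimes\eta_j\qquad\text{and}\qquad \extd f_j-(\id\otimes\<\,\cdot\,,\bar\eta_j\>)\nabla f
\]
are left module maps in $f$. Therefore $N_{m+1}(f)\asymp N_m(f)+N_m(\nabla f)$. The bracket in (\ref{iterate}) becomes a left connection on $\Omega^{\otimes n}\otimes_A\cE$ when it is followed by the generalised braiding of $\Omega^{\otimes n}$, which is an invertible bimodule map. Induction now gives $N_m(e)\asymp\sum_{n\le m}N_0(\nabla^{(n)}e)$.
\end{pf}

Suppose that right multiplication by each element of $A$ is bounded for $\|\cdot\|_p$, as it will be for quantum flag manifolds. Then we define $W^{m,p}(\cE)$ by the norm $\sum_j\sum_{|I|\le m}\|\partial_Ie_j\|_p$, and set $L^p(\cE)=W^{0,p}(\cE)$. The same proof shows that this norm is equivalent to $\sum_{n\le m}\|\nabla^{(n)}e\|_{L^p}$, and that up to equivalence it does not depend on the frames or connections. For $p=2$ it is the symmetric counterpart of $\|\cdot\|_{(m)}$, and we keep the two notations apart.

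\section{Sums of Markov maps}
We first pass from the diagonal $x=y$ to the whole square of norms. The extra freedom is then used to add up terms of different frequencies.

\begin{lemma}\label{factor}
Let $S$ be a Markov map, and suppose that for all $b\ge0$
\[
\|Sb\|_{x,x}\le\alpha\,\|b\|_{x_0,x_0}\ ,\qquad\|Sb\|_{y,y}\le\beta\,\|b\|_{y_0,y_0}\ .
\]
Then $\|Sa\|_{x,y}\le\sqrt{\alpha\beta}\,\|a\|_{x_0,y_0}$ for all $a\in M$.
\end{lemma}
\begin{pf}
For $b,c\in M$ the matrix $\left(\begin{smallmatrix}S(bb^*)&S(bc)\\ S(bc)^*&S(c^*c)\end{smallmatrix}\right)$ is positive. So $S(bc)=S(bb^*)^{1/2}\,k\,S(c^*c)^{1/2}$ for a contraction $k\in M$, and H\"older's inequality gives
\[
\|S(bc)\|_{x,y}\ \le\ \|S(bb^*)\|_{x,x}^{1/2}\,\|S(c^*c)\|_{y,y}^{1/2}\ \le\ \sqrt{\alpha\beta}\ |D^{x_0}b|_{1/x_0}\,|cD^{y_0}|_{1/y_0}\ .
\]
By polar decomposition, $D^{x_0}aD^{y_0}=fg$ with $|f|_{1/x_0}|g|_{1/y_0}=\|a\|_{x_0,y_0}$. Choose $b_n,c_n\in M$ with $D^{x_0}b_n\to f$ and $c_nD^{y_0}\to g$. Then $b_nc_n\to a$ for $\|\cdot\|_{x_0,y_0}$, and hence for $\|\cdot\|_1$. Thus $S(b_nc_n)\to Sa$ for $\|\cdot\|_1$, and lower semicontinuity completes the proof.
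\end{pf}

\begin{propos}\label{square}
Let $S$ be a $\Theta$-smoothing Markov map. Then $S^\dagger$ is $\Theta$-smoothing, and for $x\le x_0$ and $y\le y_0$,
\[
\|Sa\|_{x,y}\ \le\ \Theta^{(x_0-x)+(y_0-y)}\,\|a\|_{x_0,y_0}\ .
\]
\end{propos}
\begin{pf}
Lemma~\ref{factor} with $x=y=0$ and $x_0=y_0=\frac12$ gives $\|Sa\|\le\Theta\|a\|_1$, and by (\ref{dual}) the same holds for $S^\dagger$. Interpolating with the contractivity of $S$ gives $\|Sa\|_r\le\Theta^{1/p-1/r}\|a\|_p$ for $p\le r$. Now apply Lemma~\ref{factor} again.
\end{pf}

In the next two results $\lambda>1$ is fixed, the sums are finite sums over $j\ge0$, and the constants depend only on $C_0$, $\lambda$ and the exponents.

\begin{lemma}\label{orth}
Let $S_j$ be $C_0\lambda^j$-smoothing Markov maps, and let $1\le u<r<\infty$. Then for all $b_j\in M$,
\[
\Big\|\sum_j\lambda^{-j(1/u-1/r)}S_jb_j\Big\|_r\ \le\ C\,\Big(\sum_j\|b_j\|_u^r\Big)^{1/r}\ .
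\]
\end{lemma}
\begin{pf}
First let $r$ be an even integer. Write $c_j$ for the terms on the left. By Proposition~\ref{square},
\begin{equation}\label{cj}
\|c_j\|_{x,y}\ \le\ C\,\lambda^{j(1/r-x-y)}\,\|b_j\|_u\qquad\text{for }0\le x,y\le\tfrac1{2u}\ ,
\end{equation}
and the same holds for $c_j^*$. Expanding the norm gives
\[
\Big\|\sum_jc_j\Big\|_r^r\ =\ \sum_{j_1,\dots,j_r}\tr\big(c_{j_1}^*D^{1/r}c_{j_2}D^{1/r}\cdots c_{j_{r-1}}^*D^{1/r}c_{j_r}D^{1/r}\big)\ .
\]
Put $\epsilon=\min(\frac1{2r},\frac1{2u}-\frac1{2r})$, and read the product cyclically. Split each $D^{1/r}$ between its two neighbours. Give the power $\frac1{2r}+\epsilon$ to the neighbour with the larger index $j$, and the power $\frac1{2r}-\epsilon$ to the other, breaking ties arbitrarily. By H\"older's inequality and (\ref{cj}), the modulus of the trace is at most
\[
C\,\lambda^{-\epsilon\sum_i|j_i-j_{i+1}|}\prod_i\|b_{j_i}\|_u\ \le\ C\,\lambda^{-\epsilon\sum_i|j_i-j_{i+1}|}\ \frac1r\sum_i\|b_{j_i}\|_u^r\ .
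\]
Summing the geometric series proves this case.

For general $r$, take an even integer $r_1>r$, and define $\theta\in(0,1)$ and $u_1$ by
\[
1/r=(1-\theta)+\theta/r_1\ ,\qquad 1/u=(1-\theta)+\theta/u_1\ .
\]
Then $1\le u_1<r_1$, so the inequality holds for the pair $(u_1,r_1)$. It holds for the pair $(1,1)$ by the triangle inequality. Both statements bound the map $(b_j)\mapsto\sum S_jb_j$ on a weighted vector valued sequence space, and complex interpolation of such spaces \cite[Theorem 5.6.3]{BL} gives the result.
\end{pf}

\begin{propos}\label{potential}
Let $S_j$ and $S_j'$ be $C_0\lambda^j$-smoothing Markov maps, let $t_j$ be scalars with $|t_j|\le1$, and let $1<p<r<\infty$. Then
\[
\Big\|\sum_jt_j\,\lambda^{-j(1/p-1/r)}S_jS_j'a\Big\|_r\ \le\ C\,\|a\|_p\ .
\]
\end{propos}
\begin{pf}
Choose $u$ with $p<u<r$, and put $b_j=t_j\lambda^{-j(1/p-1/u)}S_j'a$. Apply Lemma~\ref{orth} to the maps $S_j'^{\,\dagger}$ with the exponents $u'<p'$. By (\ref{dual}), the dual statement is $(\sum\|b_j\|_u^p)^{1/p}\le C\|a\|_p$. As $\ell^p\subset\ell^r$, Lemma~\ref{orth} for the maps $S_j$ finishes the proof.
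\end{pf}

The next lemma is Coulhon's extrapolation argument \cite{Cou}, which needs no trace.

\begin{lemma}\label{extra}
Let $n_p$ denote either of the families $\|\cdot\|_p$ and $\|\cdot\|_{[p]}$. Let $T_t$ be a semigroup of contractions of $M$, symmetric for the inner product of $n_2$. Suppose that for some $2<r<\infty$ and all $0<t\le1$,
\[
n_r(T_ta)\ \le\ C\,t^{-\frac d2(\frac12-\frac1r)}\,n_2(a)\ .
\]
Then $n_2(T_ta)\le Ct^{-d/4}n_1(a)$ and $\|T_ta\|\le Ct^{-d/4}n_2(a)$ for $0<t\le1$.
\end{lemma}
\begin{pf}
Put $\theta=2/r$. By duality $T_t$ contracts $n_1$, and maps $n_{r'}$ to $n_2$ with norm at most $Ct^{-(1-\theta)d/4}$. By interpolation,
\[
n_2(T_ta)\ \le\ C\,t^{-(1-\theta)d/4}\,n_1(a)^{1-\theta}\,n_2(T_{t/2}a)^\theta\ .
\]
So the finite number $K=\sup_{0<t\le1}t^{d/4}n_2(T_ta)$ satisfies $K\le Cn_1(a)^{1-\theta}K^\theta$. This gives the first inequality, and the second is its dual.
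\end{pf}

\begin{theorem}\label{varo}
Let $M$ be any von Neumann algebra with a faithful normal state, and let $d>0$. Let $T_t=e^{-tL}$ be a weak$^*$ continuous semigroup of Markov maps with $T_t^\dagger=T_t$. The following are equivalent.

(a) $\|T_ta\|\le Ct^{-d/2}\|a\|_1$ for $0<t\le1$.

(b) $\|(1+L)^{-s/2}a\|_r\le C\|a\|_p$ whenever $1<p<r<\infty$ and $s=d(1/p-1/r)$.

(c) The inequality in (b) holds for $p=2$ and one value of $r$.

\noindent In particular, for $d>2$, (a) is equivalent to $\|a\|_{2d/(d-2)}\le C\|(1+L)^{1/2}a\|_2$. The implication from (a) to (b) holds without the assumption $T_t^\dagger=T_t$.
\end{theorem}
\begin{pf}
Assume (a), and use
\[
\Gamma(s/2)\,(1+L)^{-s/2}\ =\ \int_0^\infty t^{s/2}e^{-t}\,T_t\ \frac{\extd t}{t}\ .
\]
The range $t\ge1$ is harmless, as there $\|T_ta\|\le C\|a\|_1$. In the range $t\le1$ write $t=2^{-j}\tau$ with $\frac12<\tau\le1$. For fixed $\tau$, Proposition~\ref{potential} with $\lambda=2^{d/2}$ and $S_j=S_j'=T_{t/2}$ bounds the sum over $j$, uniformly in $\tau$. Integrating over $\tau$ gives (b).

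Clearly (b) implies (c). If (c) holds, the spectral theorem gives $\|T_ta\|_r\le Ct^{-s/2}\|a\|_2$ for $t\le1$. The two inequalities of Lemma~\ref{extra}, applied to $T_{t/2}$, then combine to give (a).
\end{pf}

\section{An embedding theorem for modules with connection}
We return to the spaces of Section~\ref{sob}. Their norms put the density on one side only, so they lie on an edge of the square, and the matching $L^r$ norms are
\[
\|e\|_{[r]}\ =\ \big|D^{1/r}\<e,\bar e\>D^{1/r}\big|_{r/2}^{1/2}\ \asymp\ \sum_j\|e_j\|_{[r]}\ ,\qquad 2\le r\le\infty\ .
\]
The constants here do not depend on $r$, and $\|e\|_{[\infty]}$ is the Hilbert $C^*$-module norm.

\begin{defin}\label{lap}
A Laplacian is an operator $L:A\to A$ of order two which is symmetric and positive for the inner product $\phi(ab^*)$, and satisfies $\phi((a+La)a^*)\asymp\|a\|_{(1)}^2$. Let $P_\lambda$ be the spectral projection of its Friedrichs extension for $[0,\lambda^2]$. We say that $L$ has dimension at most $d$ if $P_\lambda$ takes values in $M$ and
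\[
\|P_\lambda a\|\ \le\ C\,\lambda^{d/2}\,\|a\|_{[2]}\qquad\text{for all }\lambda\ge1\ .
\]
\end{defin}

The model is $L=\extd^*\extd$. For a compact Riemannian manifold the least such $d$ is the usual dimension.

\begin{theorem}\label{embed}
Suppose that $A$ has a Laplacian $L$ of dimension at most $d$, and let $\cE$ be a module with a frame and a left connection. Then the following hold on $W^{m,2}(\cE,\phi,\nabla)$, for all $m\ge1$.

(a) If $2m<d$, then $\|e\|_{[r]}\le C\|e\|_{(m)}$ for $1/r=1/2-m/d$.

(b) If $2m=d$, then $\|e\|_{[r]}\le C\sqrt r\,\|e\|_{(m)}$ for all $2\le r<\infty$.

(c) If $2m>d$, then $\|e\|_{[\infty]}\le C\|e\|_{(m)}$.

\noindent Conversely, let $L$ be a Laplacian for which $e^{-tL}$ acts by contractions on $M$, and let $d>2$. If the inequality in (a) holds for $\cE=A$ and $m=1$, then $L$ has dimension at most $d$.
\end{theorem}
\begin{pf}
By Proposition~\ref{coords} it is enough to take $\cE=A$. As $(1+L)^k$ is an operator of order $2k$, that proposition and Definition~\ref{lap} give $\|(1+L)^{m/2}a\|_{[2]}\le C\|a\|_{(m)}$ for both even and odd $m$. Put $a_0=P_1a$ and $a_j=(P_{2^j}-P_{2^{j-1}})a$ for $j\ge1$. The numbers $\alpha_j=2^{jm}\|a_j\|_{[2]}$ then satisfy $\sum\alpha_j^2\le C\|a\|_{(m)}^2$. Interpolating between $\|\cdot\|_{[2]}$ and the operator norm,
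\begin{equation}\label{aj}
\|a_j\|_{x,0}\ \le\ C\,2^{j(d/2-m-dx)}\,\alpha_j\ ,\qquad0\le x\le\tfrac12\ .
\end{equation}
By lower semicontinuity we need only estimate finite sums of the $a_j$. Parts (c) and (b) follow from (\ref{aj}) and the Cauchy--Schwarz inequality, with $x=0$ and $x=1/r$ respectively.

In case (a) the exponent in (\ref{aj}) is $jd(1/r-x)$. Put $\epsilon=\min(\frac1r,\frac12-\frac1r)$. For $j\ge k$,
\[
|a_j^*D^{2/r}a_k|_{r/2}\ \le\ \|a_j\|_{\frac1r+\epsilon,0}\,\|a_k\|_{\frac1r-\epsilon,0}\ \le\ C\,2^{-\epsilon d(j-k)}\alpha_j\alpha_k\ ,
\]
and taking adjoints deals with $j<k$. Hence
\[
\Big\|\sum_ja_j\Big\|_{[r]}^2\ =\ \Big|\sum_{j,k}a_j^*D^{2/r}a_k\Big|_{r/2}\ \le\ C\sum_j\alpha_j^2\ .
\]

For the converse, the assumed inequality extends to the form domain of $L$, so $\|e^{-tL}a\|_{[r]}\le Ct^{-1/2}\|a\|_{[2]}$ for $t\le1$. Lemma~\ref{extra} gives $\|e^{-tL}a\|\le Ct^{-d/4}\|a\|_{[2]}$. Now write $P_\lambda=e^{-tL}(e^{tL}P_\lambda)$ with $t=\lambda^{-2}$.
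\end{pf}

\begin{remark}
The heat flow of $\extd^*\extd$ is contractive when $\phi$ is a trace and $\extd$ is a closable symmetric derivation \cite{CS}, and under analogous modular conditions for a state \cite{Wir}. No positivity of the heat flow is needed for (a), (b) and (c).
\end{remark}

\section{Quantum flag manifolds}
This section collects what we need about the examples. General references are \cite{KS,KoS}.

\subsection{The algebras and their derivatives}\label{flags}
Let $\mathfrak g$ be a complex simple Lie algebra, with simple roots $\alpha_i$, fundamental weights $\varpi_i$ and $\rho=\sum\varpi_i$. Fix $q>1$ and put $q_i=q^{(\alpha_i,\alpha_i)/2}$. (Replacing $q$ by $1/q$ gives isomorphic objects.) The Hopf star algebra $U_q(\mathfrak g)$ is generated by self-adjoint $K_i^{\pm1}$, by $E_i$, and by $E_i^*=K_iF_i$. Our conventions are fixed by $K_iE_jK_i^{-1}=q^{(\alpha_i,\alpha_j)}E_j$ and
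\begin{equation}\label{rels}
\Delta E_i=E_i\otimes1+K_i\otimes E_i\ ,\qquad q_i^2E_iE_i^*-E_i^*E_i=\frac{K_i^2-1}{q_i-q_i^{-1}}\ .
\end{equation}

The coordinate algebra $\cO$ of the compact quantum group is spanned by the functionals $u_{\xi,v}(x)=\<\xi,xv\>$, with $\xi,v$ in the irreducible unitary modules $V_\nu$. It is a module algebra for $x\la u_{\xi,v}=u_{\xi,xv}$, and
\begin{equation}\label{star}
E_i\la a^*=-(E_i^*K_i^{-1}\la a)^*\ ,\qquad E_i^*\la a^*=-(E_iK_i^{-1}\la a)^*\ .
\end{equation}
We take $\phi$ to be the Haar state $h$, and $M$ to be the weak closure of $\cO$. Then $\|u_{\xi,v}\|\le\|\xi\|\|v\|$, and the counit $\varepsilon$ is bounded for the operator norm. Coefficients of different $V_\nu$ are orthogonal, and
\begin{equation}\label{schur}
h(u_{\xi,v}u_{\xi',v'}^*)=\frac{\<\xi,\xi'\>\<v',K_{2\rho}^{-1}v\>}{\dim_qV_\nu}\ ,\qquad\dim_qV_\nu\ge q^{2(\rho,\nu)}\ .
\end{equation}
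As $\cO$ is spanned by eigenvectors of the modular group, multiplication by an element of $\cO$ is bounded for every $\|\cdot\|_{x,y}$.

A bounded functional $\kappa$ on $\cO$ acts by $\kappa\la a=(\id\otimes\kappa)\Delta a$, and composition of these actions is the convolution $*$. The corresponding operator on $V_\nu$ has norm at most $\|\kappa\|$. A state $\varphi$ acts as a Markov map of $M$, which is $\Theta$-smoothing if $\varphi\le\Theta h$. A general $\kappa$ is a combination of four states, with coefficients of modulus at most $\|\kappa\|$.

Fix a non-empty set $\Sigma$ of nodes. Let $U_q(\fl)$ be generated by all the $K_i^{\pm1}$, and by the $E_i,E_i^*$ with $i\notin\Sigma$. The \emph{quantum flag manifold} is the algebra $A$ of $U_q(\fl)$-invariant elements of $\cO$. Its weak closure is the range of an $h$-preserving conditional expectation, so the norms of Section~\ref{norms} may be computed in $M$. We write $\cO^\T\supset A$ for the elements fixed by all the $K_i$.

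Let $\ft$ be the $U_q(\fl)$-module generated, under the adjoint action, by the $E_s$ and $E_s^*$ with $s\in\Sigma$. It is finite dimensional by the Serre relations, and by (\ref{rels}) its elements satisfy
\[
\Delta x\ =\ x\otimes1+x_{(-1)}\otimes x_{(0)}\ ,\qquad x_{(-1)}\otimes x_{(0)}\in U_q(\fl)\otimes\ft\ .
\]
The covariant calculus with tangent space $\ft$ is
\[
\Omega^1=\mathrm{Hom}_{U_q(\fl)}(\ft,\cO)\ ,\qquad(\extd a)(x)=x\la a\ .
\]
The flag manifold is \emph{irreducible} if $\Sigma$ is a single node with coefficient one in the highest root, and then this is the calculus of \cite{HK}.

The data of Section~\ref{sob} are as follows. The inner product is $\<\xi,\bar\eta\>=\sum_x\xi(x)\eta(x)^*$, summed over an orthonormal basis for an invariant inner product on $\ft$. Embed $\ft$ isometrically in a unitary $U_q(\mathfrak g)$-module with orthonormal basis $v_i$. Unitarity of the matrix of coefficients says that $\xi_i(x)=u_{v_i,x}$ is a frame. The formula $(\nabla\xi)(x\otimes x')=x\la\xi(x')$ defines a left bimodule connection. Its generalised braiding $\sigma$ is dual to the invertible map $x\otimes x'\mapsto x_{(-1)}x'\otimes x_{(0)}$, and we take $\square=\sigma^{-1}\nabla$.

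A \emph{word of order $m$} is a product of generators containing at most $m$ letters $E_s$ or $E_s^*$ with $s\in\Sigma$. For $a\in A$ we have $x\la a=\sum_i\partial_i(a)\xi_i(x)$ and $\partial_ia=\sum_x(x\la a)\xi_i(x)^*$. Repeated use of the formula for $\Delta x$ gives, for $x_1,\dots,x_m\in\ft$,
\begin{equation}\label{words}
x_1\cdots x_m\la a=\sum_{|I|\le m}(\partial_Ia)\,c_I\ ,\qquad\partial_Ia=\sum_w(w\la a)\,c_w\ .
\end{equation}
Here $w$ runs over finitely many words of order $|I|$, and the coefficients lie in $\cO$ and do not depend on $a$. In particular
\[
\|\extd a\|_p\ :=\ \sum_{s\in\Sigma}\big(\|E_s\la a\|_p+\|E_s^*\la a\|_p\big)\ \le\ C\,\|a\|_{W^{1,p}}\ .
\]

\begin{defin}\label{Q}
Let $n_i(\beta)$ be the coefficient of $\alpha_i$ in a root $\beta$. Set
\[
Q_i\ =\ 2\sum_{\beta>0}n_i(\beta)\ ,\qquad Q\ =\ \sum_{s\in\Sigma}Q_s\ .
\]
\end{defin}

For an irreducible flag manifold $Q$ is the real dimension of the classical space. In general it is the homogeneous dimension of the classical distribution spanned by $\ft$. For example, the full flag manifold of $SU(n)$ has $Q=n(n^2-1)/3$.

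\subsection{Representations and the Haar state}\label{fock}
For each node $i$, restriction maps $\cO$ onto the coordinate algebra of $SU_t(2)$, where $t=q_i$. This is generated by the two coefficients $z_0,z_1$ of the highest weight vector of the two dimensional module. They satisfy $K_i\la z_k=tz_k$, $K_i\la z_k^*=t^{-1}z_k^*$ and
\[
E_i\la z_k=0\ ,\qquad E_i\la z_1^*=\gamma z_0\ ,\qquad E_i\la z_0^*=-t\gamma z_1\ ,
\]
for a constant $\gamma\ne0$. We get a star representation $\pi_i$ of $\cO$ on $\ell^2(\mathbb N)$ from
\[
z_0e_l=(1-t^{-2l-2})^{1/2}e_{l+1}\ ,\qquad z_1e_l=t^{-l-1}e_l\ .
\]

Given a reduced word $s_{i_1}\cdots s_{i_N}$ for the longest Weyl group element $w_0$, let $\pi=\pi_{i_1}\otimes\dots\otimes\pi_{i_N}$ act on $\cH=\ell^2(\mathbb N^N)$, through the coproduct. The points $\tau$ of the maximal torus $\T$ are characters of $\cO$, and we put $\pi^\tau=\pi\otimes\tau$. We use two known results.

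First, the tensor product belonging to a reduced word for any Weyl group element depends only on that element, up to unitary equivalence and a character in $\T$. The restriction of $\pi$ to $\cO^\T$ is irreducible, and independent of the word up to unitary equivalence \cite{KoS,SD}.

Secondly, put $\beta_k=s_{i_N}\cdots s_{i_{k+1}}\alpha_{i_k}$. Then by \cite{RY}, for a normalising constant $c>0$,
\begin{equation}\label{haar}
h(a)=\int_\T\tr\big(D\,\pi^\tau(a)\big)\,\extd\tau\ ,\qquad D\,e_{\mathbf n}=c\,q^{-2\sum_kn_k(\rho,\beta_k)}\,e_{\mathbf n}\ ,
\end{equation}
and $D/c=\pi(\zeta)$ for an element $\zeta\in\cO^\T$.

Thus $M=B(\cH)\,\bar\otimes\,L^\infty(\T)$, with density $D\otimes1$. If $a\in\cO$ is a weight vector, then $\pi^\tau(a)$ is a phase times $\pi(a)$, so $\|a\|_{x,y}$ is the Schatten norm $|D^x\pi(a)D^y|_{1/(x+y)}$.

\section{Smoothing along the simple roots}
Let $\omega_{i,l}$ be the state $\<e_l,\pi_i(\cdot)e_l\>$. It plays the part of an average over a circle of radius $q_i^{-l}$ in the direction $\alpha_i$. We compare it with the counit, using the known fact that $E_i$ acts in $\pi_i$ as a commutator (see \cite{SW}).

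\begin{lemma}\label{rankone}
Let $Xe_l=(q_i^{2l+2}-1)^{1/2}e_{l+1}$. There are a constant $c_i\ne0$ and functionals $\kappa_{i,l}$ with $\|\kappa_{i,l}\|\le Cq_i^{-l}$ such that, for all $a\in\cO^\T$,
\[
\pi_i(E_i\la a)=c_i\,[X,\pi_i(a)]\ ,\qquad a-\omega_{i,l}\la a=\kappa_{i,l}\la E_i\la a\ .
\]
\end{lemma}
\begin{pf}
Write $t=q_i$, and define $\delta(a)=X\pi_i(a)-\pi_i(K_i\la a)X$ on finitely supported sequences. Both $\delta$ and $a\mapsto\pi_i(E_i\la a)$ obey the rule $\delta(ab)=\delta(a)\pi_i(b)+\pi_i(K_i\la a)\delta(b)$. On the generators, direct calculation gives
\[
\delta(z_0)=\delta(z_1)=0\ ,\qquad\delta(z_1^*)=(1-t^{-2})z_0\ ,\qquad\delta(z_0^*)=-t(1-t^{-2})z_1\ .
\]
This proves the first formula, with $c_i=\gamma/(1-t^{-2})$. Taking a matrix entry,
\[
\<e_{n+1},\pi_i(E_i\la a)e_n\>\ =\ c_i\,(t^{2n+2}-1)^{1/2}\big(\omega_{i,n}(a)-\omega_{i,n+1}(a)\big)\ .
\]
Also $\omega_{i,n}(a)\to\varepsilon(a)$, as one sees on monomials of weight zero. Summing over $n\ge l$ gives $\varepsilon(a)-\omega_{i,l}(a)=\kappa_{i,l}(E_i\la a)$, where
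\[
\kappa_{i,l}\ =\ -c_i^{-1}\sum_{n\ge l}(t^{2n+2}-1)^{-1/2}\,\<e_{n+1},\pi_i(\cdot)e_n\>\ .
\]
Apply this identity to the second factor of $\Delta a\in\cO\otimes\cO^\T$.
\end{pf}

\begin{propos}\label{smooth}
For each family $\mathbf l=(l_i)$ of non-negative integers, indexed by the nodes, there is a state $\varphi_{\mathbf l}\le C\prod_iq_i^{l_iQ_i}\,h$ such that, for all $a\in\cO^\T$,
\[
a-\varphi_{\mathbf l}\la a\ =\ \sum_i\kappa_i\la E_i\la a\ .
\]
Here the $\kappa_i$ are functionals with $\|\kappa_i\|\le Cq_i^{-l_i}$, and $C$ is independent of $\mathbf l$.
\end{propos}
\begin{pf}
Write $\omega_k$ for $\omega_{i_k,l_{i_k}}$, and $h_\T$ for the average over $\T$. Set $\varphi_{\mathbf l}=\omega_1*\dots*\omega_N*h_\T$. As $h_\T\la a=a$,
\[
a-\varphi_{\mathbf l}\la a\ =\ \sum_k(\omega_1*\dots*\omega_{k-1})\la(a-\omega_k\la a)\ ,
\]
and Lemma~\ref{rankone} gives the required form.

The state $\varphi_{\mathbf l}$ is the average over $\tau$ of the vector state of $\pi^\tau$ at $e_{\mathbf n}$, where $n_k=l_{i_k}$. By (\ref{haar}) it is at most $c^{-1}q^{2\sum n_k(\rho,\beta_k)}h$. Applying the reflections to $\varpi_i$ one at a time gives $\sum_{k:\,i_k=i}\beta_k=\varpi_i-w_0\varpi_i$. Since $w_0\rho=-\rho$,
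\begin{equation}\label{count}
q^{2(\rho,\,\varpi_i-w_0\varpi_i)}\ =\ q^{4(\rho,\varpi_i)}\ =\ q_i^{Q_i}\ ,
\end{equation}
which is the stated bound.
\end{pf}

For $j\ge0$ define $\mathbf l(j)$ by taking $l_i=0$ for $i\notin\Sigma$, and, for $s\in\Sigma$, taking $l_s$ least with $q_s^{l_s}\ge2^j$. Let $S_j$ be the action of $\varphi_{\mathbf l(j)}$. It is a $C2^{jQ}$-smoothing Markov map. The $E_i$ with $i\notin\Sigma$ kill $A$, so
\begin{equation}\label{poinc}
a-S_ja\ =\ 2^{-j}\sum_{s\in\Sigma}\kappa_s^j\la E_s\la a\ ,\qquad\|\kappa_s^j\|\le C\ ,\qquad a\in A\ .
\end{equation}

\begin{propos}\label{first}
Let $1\le p\le r\le\infty$ and $\theta=Q(1/p-1/r)$. The following hold on $A$.

(a) If $\theta<1$, then $\|a\|_r\le C\big(2^{k\theta}\|a\|_p+2^{-k(1-\theta)}\|\extd a\|_p\big)$ for all $k\ge0$.

(b) If $\theta=1$ and $1<p<r<\infty$, then $\|a\|_r\le C(\|a\|_p+\|\extd a\|_p)$.

(c) If $\theta<1$, then the embedding of $W^{1,p}(A)$ in $L^r(A)$ is compact.
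\end{propos}
\begin{pf}
For $J>k+1$ we have the telescoping sum
\[
a\ =\ S_J\cdots S_k\,a\ +\ \sum_{j=k}^{J}S_J\cdots S_{j+1}(a-S_ja)\ .
\]
For fixed $a$, (\ref{poinc}) shows that the terms $j=J-1$ and $j=J$ tend to zero in the operator norm as $J\to\infty$. It is enough to bound the remaining terms uniformly in $J$. By Proposition~\ref{square}, the first term has $\|\cdot\|_r$ at most $C2^{k\theta}\|a\|_p$, and the term with index $j$ has $\|\cdot\|_r$ at most $C2^{-j(1-\theta)}\|\extd a\|_p$. This gives (a).

For (b), take $k=0$ and write each $\kappa_s^j$ as a combination of four states. The sum over $j$ splits into $4|\Sigma|$ sums of the form
\[
C\sum_{j\le J-2}t_j\,2^{-j}\,(S_J\cdots S_{j+2})\,(S_{j+1}\Psi_j)\,(E_s\la a)\ ,
\]
where $|t_j|\le1$ and the $\Psi_j$ are Markov maps. Both bracketed maps are $C2^{jQ}$-smoothing, so Proposition~\ref{potential} applies with $\lambda=2^Q$.

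For (c), note that $\varphi_{\mathbf l(j)}$ is normal, being dominated by a multiple of $h$. So it is a norm limit of functionals $h(b\,\cdot)$ with $b\in\cO$. These act with finite rank, so $S_j$ is compact for $\|\cdot\|_p$. By (\ref{poinc}), a bounded sequence in $W^{1,p}$ then has a subsequence which is Cauchy in $L^p$. By (a), that subsequence is Cauchy in $L^r$.
\end{pf}

The same states measure the dimension in the sense of Definition~\ref{lap}. Let $h_\fl$ be the Haar state of the Levi subgroup. It acts on each $V_\nu$ as the orthogonal projection on the space $V_\nu^\fl$ of invariant vectors.

\begin{propos}\label{flaglap}
The operator $La=\sum_{s\in\Sigma}h_\fl\la E_s^*E_s\la a$ is a Laplacian on $A$, of dimension at most $Q$.
\end{propos}
\begin{pf}
We have $h_\fl\la(bc)=b\,(h_\fl\la c)$ for $b\in A$ and $c\in\cO$, so (\ref{words}) shows that $L$ has order two. It acts on $u_{\xi,v}$ through the positive operator on $V_\nu^\fl$ with quadratic form $\sum_s\|E_sv\|^2$. For $v\in V_\nu^\fl$, (\ref{rels}) gives $\|E_s^*v\|=q_s^{-1}\|E_sv\|$. The vectors $xv$ with $x\in\ft$ come from the $E_sv$ and $E_s^*v$ by applying fixed elements of $U_q(\fl)$, within quotients of $\ft$. So $\sum_x\|xv\|^2\asymp\sum_s\|E_sv\|^2$, uniformly in $\nu$. By (\ref{schur}), $L$ is a Laplacian.

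Let $v_\alpha\in V_{\nu_\alpha}^\fl$ be an orthonormal list of all the eigenvectors with eigenvalue at most $\lambda^2$. Put $d_\alpha=\dim_qV_{\nu_\alpha}$. Write $\varphi=\varphi_{\mathbf l(j)}$. By (\ref{poinc}) we can choose $j$ with $2^j\le C\lambda$ so that $\|v_\alpha-\varphi v_\alpha\|\le\frac12$ for all $\alpha$. Hence $|\varphi(u_{v_\alpha,v_\alpha})|\ge\frac12$.

The elements $d_\alpha^{1/2}u_{v_\alpha,v_\alpha}$ are orthonormal by (\ref{schur}). Also $|\varphi(a)|^2\le\varphi(aa^*)\le C\lambda^Q\|a\|_{[2]}^2$. Bessel's inequality gives
\begin{equation}\label{weyl}
\sum_\alpha d_\alpha\ \le\ C\,\lambda^Q\ .
\end{equation}
An element in the range of $P_\lambda$ is therefore a finite sum $a=\sum u_{\xi_\alpha,v_\alpha}$, and
\[
\|a\|\ \le\ \sum_\alpha\|\xi_\alpha\|\ \le\ \Big(\sum_\alpha d_\alpha\Big)^{1/2}\|a\|_{[2]}\ \le\ C\,\lambda^{Q/2}\|a\|_{[2]}\ .
\]
\end{pf}

\section{An isoperimetric inequality}
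Proposition~\ref{potential} is false for $p=1$, even for commutative algebras. We get round this by proving a stronger inequality in the trace norm. It comes from a Hardy inequality in each simple root direction, together with a comparison between the Hardy weights and the density $D$.

Fix a reduced word for $w_0$ which ends in a reduced word for the longest element of the Weyl group of $\fl$. Correspondingly $\cH=\cH_1\otimes\cH_2$ and $D=D_1\otimes D_2$, and $\pi(A)\subset B(\cH_1)\otimes1$. Let $\Omega=\Omega_1\otimes\Omega_2$ be the vector $e_{\mathbf 0}$, which spans the top eigenspace of $D$.

For each node $i$, choose a reduced word ending in $i$. On its last tensor factor we have the operator $X$ of Lemma~\ref{rankone}, and the operator $Ye_l=q_i^le_l$. Transfer these, by the unitary equivalence of Section~\ref{fock}, to operators $X_i$ and $Y_i$ on $\cH$. This equivalence matches the two densities, by (\ref{haar}) and irreducibility. The last factor of the density in (\ref{haar}) is $Y^{-2}$. So $Y_i$ commutes with $D$, $D\le cY_i^{-2}$, $Y_i\Omega=\Omega$, $X_i^*\Omega=0$, and
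\begin{equation}\label{XY}
|X_i|=(q_i^2Y_i^2-1)^{1/2}\ ,\qquad|X_i^*|=(Y_i^2-1)^{1/2}\ ,\qquad D^{1/2}X_i=q_i^{-1}X_iD^{1/2}\ .
\end{equation}
For $i\notin\Sigma$ we need only change the part of the word which belongs to $\fl$. Then $Y_i$ acts on $\cH_2$ alone, and so it is the identity on $\cH_1\otimes\Omega_2$. For $a\in\cO^\T$, Lemma~\ref{rankone} gives
\begin{equation}\label{comm}
\|E_i\la a\|_{x,y}\ =\ |c_i|\ \big|D^x\,[X_i,\pi(a)]\,D^y\big|_{1/(x+y)}\ .
\end{equation}

\begin{lemma}\label{hardy}
For $a\in A$, put $b=D^{1/2}\pi(a)D^{1/2}$. Then for $s\in\Sigma$,
\[
|Y_sb|_1+|bY_s|_1\ \le\ C\,\big(\|a\|_1+\|\extd a\|_1\big)\ .
\]
\end{lemma}
\begin{pf}
Use the word ending in $s$. Then $\pi(a)$ is a finite sum of operators $a'\otimes a''$, with $a''$ acting on the last factor. As $D^{1/2}$ has last factor $Y^{-1}$, which is of trace class, both terms on the left are finite. By (\ref{XY}) and (\ref{comm}),
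\[
\|E_s\la a\|_1\ =\ |c_s|\ \big|\,q_s^{-1}X_sb-q_s\,bX_s\big|_1\ .
\]
The operators $|X_s|-q_sY_s$ and $|X_s^*|-Y_s$ are bounded. So, up to errors of size $C|b|_1$, the trace norms of $q_s^{-1}X_sb$ and $q_sbX_s$ are $|Y_sb|_1$ and $q_s|bY_s|_1$. Thus
\[
q_s\,|bY_s|_1\ \le\ |Y_sb|_1+C\,\big(\|a\|_1+\|E_s\la a\|_1\big)\ .
\]
Replace $a$ by $a^*$ and use (\ref{star}). This gives the same inequality with $bY_s$ and $Y_sb$ exchanged, and with $E_s^*$ in place of $E_s$. Add the two inequalities and divide by $q_s-1$.
\end{pf}

\begin{lemma}\label{weights}
For $\eta\in\cH_1\otimes\Omega_2$ in the domains of the $Y_s$,
\[
\|D^{-1/Q}\eta\|^2\ \le\ C\sum_{s\in\Sigma}\|Y_s\eta\|^2\ .
\]
\end{lemma}
\begin{pf}
The $Y_s$ commute with $D$, so we may assume that $\eta$ is a unit vector with $D\eta=\delta\eta$. The space $\pi(\cO^\T)\Omega$ is dense. It is spanned by eigenvectors of $D$, because $\cO^\T$ is spanned by eigenvectors of the modular group. The eigenspaces of $D$ are finite dimensional, so $\eta=\pi(a_0)\Omega$ for some $a_0\in\cO^\T$.

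Put $a_k=a_0\zeta^k$, and let $k\to\infty$. Both $\pi(\zeta)^k$ and $Y_i\pi(\zeta)^k$ converge in norm to the projection $\<\Omega,\cdot\>\Omega$. Hence, in norm,
\[
\pi(a_k)\to\<\Omega,\cdot\>\,\eta\ ,\qquad[X_i,\pi(a_k)]\to\<\Omega,\cdot\>\,X_i\eta\ .
\]
So $\|a_k\|\to1$ and $\|a_k\|_{[2]}\to\delta^{1/2}$, and $\lim\|E_i\la a_k\|\le C\|Y_i\eta\|$ by (\ref{comm}). Apply Proposition~\ref{smooth} to $a_k$ in the operator norm, and bound $\varphi_{\mathbf l}\la a_k$ by Proposition~\ref{square}. In the limit we get, for every $\mathbf l$,
\[
1\ \le\ C\,\delta^{1/2}\prod_iq_i^{l_iQ_i/2}\ +\ C\sum_iq_i^{-l_i}\|Y_i\eta\|\ .
\]
As $\|Y_i\eta\|\ge1$, we can choose $l_i$ with $q_i^{l_i}\le C\|Y_i\eta\|$ so that the last term is at most $\frac12$. For $i\notin\Sigma$ we have $\|Y_i\eta\|=1$. Therefore $\delta^{-1}\le C\prod_{s\in\Sigma}\|Y_s\eta\|^{Q_s}\le C\max_s\|Y_s\eta\|^Q$.
\end{pf}

\begin{propos}\label{iso}
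For all $a\in A$ we have $\|a\|_{Q/(Q-1)}\le C\,(\|a\|_1+\|\extd a\|_1)$.
\end{propos}
\begin{pf}
Let $b$ be as in Lemma~\ref{hardy}, and let $P$ be the projection on $\cH_1\otimes\Omega_2$. It commutes with $b$ and $D$. Apply Lemma~\ref{weights} to the range of $bP$. This shows that $D^{-1/Q}bP=\sum_sk_sY_sbP$ for operators $k_s$ of norm at most $C$. So
\[
|D^{-1/Q}bP|_1\ \le\ C\sum_s|Y_sb|_1\ ,\qquad|bPD^{-1/Q}|_1\ \le\ C\sum_s|bY_s|_1\ ,
\]
where the second inequality is the first for $a^*$. By the three lines theorem, $|D^{-1/(2Q)}bPD^{-1/(2Q)}|_1$ is at most the larger of the two left hand sides.

Put $r=Q/(Q-1)$. The operator $D^{1/(2r)}\pi(a)D^{1/(2r)}=D^{-1/(2Q)}bD^{-1/(2Q)}$ is a tensor product with second factor $D_2^{1/r}$. So multiplying it by $P$ changes its Schatten norm by a fixed factor. Hence
\[
\|a\|_r\ =\ C\,\big|D^{-1/(2Q)}bPD^{-1/(2Q)}\big|_r\ \le\ C\,\big|D^{-1/(2Q)}bPD^{-1/(2Q)}\big|_1\ ,
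\]
and Lemma~\ref{hardy} completes the proof.
\end{pf}

\section{The dimension of a quantum flag manifold}
It remains to show that $Q$ cannot be lowered. We do this with functions which behave like bumps of width $2^{-j}$.

\begin{lemma}\label{bump}
There are $f_j\in A$ such that, for all $x,y$ and $I$,
\[
\|f_j\|_{x,y}\ \asymp\ 2^{-jQ(x+y)}\ ,\qquad\|\partial_If_j\|_{x,y}\ \le\ C\,2^{j(|I|-Q(x+y))}\ ,
\]
with constants independent of $j$.
\end{lemma}
\begin{pf}
Let $\mathbf l=\mathbf l(j)$ and $\Lambda=\sum l_i\varpi_i$, and let $v\in V_\Lambda$ be a unit highest weight vector. For $v',v''\in V_\Lambda$ write $\{v',v''\}=u_{v,v'}u_{v,v''}^*$. By (\ref{rels}) and (\ref{star}), we have $K_i\la\{v',v''\}=\{K_iv',K_i^{-1}v''\}$ and
\[
E_i\la\{v',v''\}\ =\ \{E_iv',v''\}-\{K_iv',E_i^*K_i^{-1}v''\}\ .
\]
The last formula also holds with $E_i$ and $E_i^*$ exchanged. In particular $f_j=\{v,v\}$ lies in $A$.

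Consider vectors whose weights are within a fixed distance of $\Lambda$. On these $K_i\asymp q_i^{l_i}$, and their components under the $i$th copy of $U_{q_i}(\mathfrak{sl}_2)$ have highest weight at most $l_i+C$. On the module of highest weight $n$ we have $\|F_iE_i\|\le Cq_i^n$. So $E_i$ and $E_i^*$ have norm at most $Cq_i^{l_i}$ on such vectors. Hence a fixed word of order $m$ sends $f_j$ to $2^{jm}$ times a sum of boundedly many terms $\{v',v''\}$, where $v'$ and $v''$ are such vectors and have bounded norm.

For these vectors, (\ref{schur}) and (\ref{count}) give $\|u_{v,v'}\|_{[2]}^2\le Cq^{-4(\rho,\Lambda)}\le C2^{-jQ}$. By interpolation $\|u_{v,v'}\|_{x,0}\le C2^{-jQx}$, and by H\"older's inequality $\|\{v',v''\}\|_{x,y}\le C2^{-jQ(x+y)}$. With (\ref{words}), this proves the upper bounds.

For the lower bound, use $\varepsilon(f_j)=1$, Proposition~\ref{square} and (\ref{poinc}):
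\[
1\ \le\ \|S_kf_j\|+\|f_j-S_kf_j\|\ \le\ C\,2^{kQ(x+y)}\|f_j\|_{x,y}+C\,2^{j-k}\ .
\]
Now take $k-j$ to be a large constant.
\end{pf}

\begin{theorem}\label{main}
Let $A$ be any quantum flag manifold, with the calculus of Section~\ref{flags} and the Haar state, and let $Q$ be as in Definition~\ref{Q}. Let $\cE$ be a module with a frame and a left connection. Let $m\ge1$, $1\le p<\infty$ and $1\le r\le\infty$.

(a) If $1/r=1/p-m/Q>0$, then $W^{m,p}(\cE)$ embeds in $L^r(\cE)$.

(b) If $1/r>1/p-m/Q$, then $W^{m,p}(\cE)$ embeds compactly in $L^r(\cE)$. In particular, for $mp>Q$ it embeds compactly in the Hilbert $C^*$-module completion of $\cE$.

(c) If $1/r<1/p-m/Q$, then $W^{m,p}(A)$ does not embed in $L^r(A)$.

(d) The Laplacian $L$ has dimension at most $d$ if and only if $d\ge Q$. The conclusions of Theorem~\ref{embed} hold for $W^{m,2}(\cE,h,\nabla)$ with $d=Q$, and for $\cE=A$ the exponent $r$ in Theorem~\ref{embed}(a) cannot be increased.
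\end{theorem}
\begin{pf}
Taking coordinates reduces (a) and (b) to the case $\cE=A$, and we may assume that $r\ge p$. Choose $p=p_0\le\dots\le p_m=r$ with equally spaced reciprocals, and consider the chain
\[
W^{m,p_0}\to W^{m-1,p_1}\to\dots\to W^{1,p_{m-1}}\to L^{p_m}\ .
\]
Each step is a first order inequality, applied to the elements $\partial_Ia\in A$. In case (a) these are given by Proposition~\ref{first}(b), or by Proposition~\ref{iso} when the exponent is one. In case (b) they are given by Proposition~\ref{first}(a), and the last step is compact by Proposition~\ref{first}(c).

By Lemma~\ref{bump}, an inequality $\|a\|_{x,y}\le C\sum_{|I|\le m}\|\partial_Ia\|_{x_0,y_0}$ on $A$ forces $x+y\ge x_0+y_0-m/Q$. This proves (c) and the last assertion of (d).

By Proposition~\ref{flaglap}, $L$ has dimension at most $Q$, so Theorem~\ref{embed} applies. Suppose that it has dimension at most $d$, and take an integer $k>d/2$. Summing (\ref{aj}), with $m=k$ and $x=0$, over the frequencies above $2^j$ gives
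\[
\|a\|\ \le\ C\,2^{jd/2}\|a\|_{[2]}+C\,2^{j(d/2-k)}\|a\|_{(k)}\ .
\]
For $a=f_j$ this says $1\le C2^{j(d-Q)/2}$ for all $j$, so $d\ge Q$.
\end{pf}

Inequality (\ref{weyl}) explains which dimension has been found. It counts the eigenvalues of $L$ with the quantum dimension of $V_\nu$ as multiplicity, and this count grows at most like $\lambda^Q$. Together with (\ref{schur}) it also shows that the eigenvalues belonging to $V_\nu$ are at least $C^{-1}q^{4(\rho,\nu)/Q}$. Their true multiplicities grow only polynomially in $\nu$, so $(1+L)^{-s}$ is of trace class for every $s>0$. Thus the spectral dimension is zero, while the Sobolev dimension is the classical one.

Two questions remain. The constant in Proposition~\ref{iso} has not been shown to stay bounded as $q\to1$, and the proof of Lemma~\ref{hardy} degenerates there. Also, for a general algebra we have treated derivatives in $L^p$, $p\ne2$, only through the fractional powers in Theorem~\ref{varo}. It would be interesting to find a condition on the curvature of $\square$ which gives the $W^{m,p}$ embeddings in the setting of Theorem~\ref{embed}.

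\end{document}
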